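\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\ep{\varepsilon}
\def\p{\partial}
\def\o{\omega}
\def\tr{\operatorname{tr}}
\def\div{\operatorname{div}}
\def\cM{\mathcal M}
\def\cH{\mathcal H}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumptions}{Assumptions}

\begin{document}
\title{The Stiffest Thin Ribbed Plate: A Rigorous Derivation of the Relaxed Kirchhoff Design Problem from Three-Dimensional Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study the optimal design of thin isotropic plates within three-dimensional linear elasticity, with no restriction on the pattern of the ribs or on their width. For ribs of given height and every Poisson ratio, we prove that the effective bending rigidity is bounded by that of a Kirchhoff laminate of the same weight. Except in uniaxial bending, the bound is approached only by ribs which are wide compared with the thickness. This determines, for ribbed plates, which of the scalings of Kohn and Vogelius gives the stiffest structure. We then show that the least three-dimensional compliance, for any number of load cases, converges to the minimum of the relaxed Kirchhoff problem as the thickness tends to zero. Under an explicit condition on the data, the bound and the convergence hold for arbitrary thickness profiles.
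\bigskip

{\bf AMS classcode} 49J45; 74K20; 74P05; 74Q20
\end{abstract}

\section{Introduction}

A ribbed plate is an elastic sheet reinforced by ridges of the same material. Its flexibility is measured by the compliance, which is the work done by the load. The classical design problem asks for the thickness distribution of least compliance and given weight.

Traditionally, this problem is posed for the Kirchhoff-Love equation, whose rigidity is proportional to the cube of the thickness. Cheng and Olhoff \cite{CO} observed that the computed optimal plates develop finer and finer ribs. For two prescribed thicknesses the problem was then relaxed by homogenization, and the optimal microstructures were found to be sequential laminates. We refer to Gibiansky and Cherkaev \cite{GC}, to Lipton \cite{Li} for several loads, and to the book \cite{LT}.

The Kirchhoff-Love equation, however, is derived for a thickness which varies over distances much larger than itself, and the optimization drives the design out of this range. Kohn and Vogelius \cite{KV1,KV2} therefore returned to 3D elasticity. They found three different effective rigidities, according to whether the period of the ribs is longer than, comparable to, or shorter than the thickness. Only the first is given by homogenization of the plate equation. In \cite{KV3,KV4} they compared the three, mainly for one family of parallel stiffeners, and discussed the consequences for optimal design. Their work raises the following question.
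\vskip3pt
\noindent\fbox{Question:} Which length scale gives the stiffest plate of given weight? Is the relaxed Kirchhoff problem the limit of the 3D design problems?
\vskip3pt
To our knowledge it has remained open for general rib patterns. Bouchitt\'e, Fragal\`a and Seppecher \cite{BFS} found the limit of a different 3D problem, in which the material may be placed anywhere in a thin slab. Bukal and Vel\v{c}i\'c \cite{BV} studied homogenization together with dimension reduction without periodicity, and Licht and Weller \cite{LW} derived models for given periodic stiffeners. These works do not compare the optimal rigidities of the different regimes.

When Poisson's ratio is zero, a Kirchhoff-Love displacement has the same energy in both theories, and the 3D plate is never the stiffer one. Otherwise the Kirchhoff rigidity presupposes that the plate contracts freely across its thickness, and this contraction cannot follow fast oscillations of the curvature. As we show in the Appendix, for every nonzero Poisson ratio some patterns are {\it strictly stiffer} on a short scale than on a long one. So the regimes cannot be compared pattern by pattern.

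Our goal is to answer the Question for {\bf ribbed} plates, that is, plates with two thicknesses. We do so for all patterns, all length scales and all isotropic materials. Continuously varying thickness is covered under the additional condition (\ref{H}) below.

We use the comparison principle of Hashin and Shtrikman \cite{HS}, by which Avellaneda \cite{Av} bounded bulk composites by laminates, and the scaling of Ciarlet and Destuynder \cite{CD}. The new point is a choice of the transverse component of the trial field which works at all wavelengths and in all directions at once.

\section{Setting of the problem}

The plate occupies the region $\{x\in\o,\ |x_3|<\ep h(x)\}$, where $\o\subset\mathbb R^2$ is a bounded Lipschitz domain. The profile $h$ is measurable and satisfies $b\le h\le1$, with $0<b<1$ fixed. The plate is clamped along its lateral boundary. The notation is collected in Table \ref{tab}.

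\begin{table}[ht]
\centerline{\footnotesize\begin{tabular}{|l|l|}\hline\hline
\emph{SYMBOL}&\emph{QUANTITY}\\\hline
$\nu\in(-1,\frac12)$&Poisson ratio\\\hline
$s=\nu/(1-\nu)\in(-\frac12,1)$&plane stress coefficient\\\hline
$\ep$, $\ep b$&largest and smallest half-thickness\\\hline
$\rho=1-b^3$&share of the rigidity lost in the thin part\\\hline
$z=x_3/\ep$&scaled transverse variable\\\hline
$\theta$&area fraction of the thin part\\\hline
$f_1,\dots,f_N\in L^2(\o)$&transverse loads\\\hline
$V\in(b|\o|,|\o|]$&bound on the weight $\int_\o h$\\\hline
\end{tabular}}
\caption{\it Parameters of the problem}\label{tab}
\end{table}

We choose units in which the shear modulus is $1/2$. The elasticity tensor on symmetric $3\times3$ matrices and the plane stress tensor on symmetric $2\times2$ matrices are then
$$Ce=e+\frac{s}{1-s}(\tr e)I,\qquad QP=P+s(\tr P)I .$$
We write $|e|_C^2=Ce:\bar e$ and $|P|_Q^2=QP:\bar P$, and we extend $2\times2$ matrices by zero when needed. If $e'$ is the in-plane block of $e$, then
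\begin{equation}\label{split}
|e|_C^2=|e'|_Q^2+2|e_{13}|^2+2|e_{23}|^2+\frac1{1-s}|e_{33}+s\tr e'|^2 .
\end{equation}

\begin{assumptions}\label{ass}
The class $\cH$ of profiles is one of the following.
\begin{itemize}
\item[(R)] All measurable $h$ with values in $\{b,1\}$. There is no condition on $\nu$ or $b$.
\item[(P)] All measurable $h$ with values in $[b,1]$. In this case we suppose
\begin{equation}\label{H}
\tau_\nu:=\max\Big\{\frac{1+\nu}2,\frac{1-\nu}4\Big\}\le\frac{2+b}{3(1+b+b^2)} .
\end{equation}
\end{itemize}
\end{assumptions}

Condition (\ref{H}) holds for every $\nu<1/3$ when $b$ is small enough, for instance for $\nu=1/4$ and $b\le1/10$.

Section \ref{main} contains the variational problems and the results. In Section \ref{slab} we construct a corrector in a full slab. It is applied to periodic plates in Section \ref{per} and to arbitrary sequences of designs in Section \ref{conv}. The example announced above is in the Appendix.

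\section{Main Results}\label{main}

\subsection{The three-dimensional problems}

Let $e^\ep(u)$ be the symmetric part of $(\nabla_xu\,|\,\ep^{-1}\p_zu)$. The scaled compliance is
$$J_\ep(h)=\sum_{i=1}^N\sup_u\Big\{\frac\ep b\int_\o\int_{-b}^bf_i\,u_3\,dz\,dx-\int_\o\int_{-h}^h|e^\ep(u)|_C^2\,dz\,dx\Big\},$$
where $u\in H^1(\o\times(-1,1))^3$ vanishes on $\p\o\times(-1,1)$. This makes sense for every measurable $h$.

Next let $h$ be periodic with respect to any lattice of $\mathbb R^2$, and let $\langle\cdot\rangle$ be the mean over a cell $Y$. The effective rigidity for a curvature $\kappa$ is given by the cell problem of \cite{KV1}:
\begin{equation}\label{cell}
D[h]\kappa:\kappa=\inf_v\Big\langle\int_{-h}^h|z\kappa+e(v)|_C^2\,dz\Big\rangle ,
\end{equation}
where $e=e^1$ and $v\in H^1(Y\times(-1,1))^3$ is periodic in $x$. Here lengths are measured in units of the largest half-thickness. Since $Y$ is arbitrary, a bound on $D[h]$ covers all three regimes.

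\subsection{The Kirchhoff problem and its relaxation}

The counterparts of $J_\ep$ and $D[h]$ in plate theory are
\begin{gather*}
J_0(h)=\sum_{i=1}^N\sup_{w\in H^2_0(\o)}\int_\o\Big(2f_iw-\frac23h^3|\nabla^2w|_Q^2\Big)dx,\\
D_0[h]\kappa:\kappa=\inf_{w\in H^2_{per}(Y)}\Big\langle\frac23h^3|\kappa+\nabla^2w|_Q^2\Big\rangle .
\end{gather*}
Let $\cM$ be the compact convex set of tensors $M=\int n\otimes n\otimes n\otimes n\,dm(n)$, where $m$ is a probability measure on the unit circle. A sequential laminate with thick matrix, thin fraction $\theta$ and rib normals distributed according to $m$ has the rigidity
\begin{equation}\label{lam}
D(\theta,M)=\frac23\Big[Q-\theta\Big(\frac1\rho Q^{-1}-\frac{1-\theta}{1+s}M\Big)^{-1}\Big].
\end{equation}
It lies between $\frac23b^3Q$ and $\frac23Q$. For measurable $\theta:\o\to[0,1]$ and $M:\o\to\cM$, let $J(\theta,M)$ be defined like $J_0(h)$, with $D(\theta,M)$ in place of $\frac23h^3Q$. The relaxed problem is
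\begin{equation}\label{rel}
J_*=\inf\Big\{J(\theta,M):\ \int_\o\big(1-(1-b)\theta\big)dx\le V\Big\}.
\end{equation}
From the homogenization theory of the plate equation we need the lamination formula and the local character of the G-closure, in the following form (see \cite{GC,LT,BJ}).

\begin{proposition}\label{known}
(a) For every $\theta\in[0,1]$ and $M\in\cM$ there are profiles $h_j$ with values in $\{b,1\}$, periodic on the unit square, such that $\langle h_j\rangle\to1-(1-b)\theta$ and $D_0[h_j]\to D(\theta,M)$.

(b) For all measurable fields $\theta,M$ on $\o$ there are profiles $h_j$ with values in $\{b,1\}$ such that $h_j\rightharpoonup1-(1-b)\theta$ weakly-$*$ in $L^\infty(\o)$ and $J_0(h_j)\to J(\theta,M)$.
\end{proposition}

We treat all load cases together. For families $P=(P_1,\dots,P_N)$ and $\kappa=(\kappa_1,\dots,\kappa_N)$ of symmetric $2\times2$ matrices and a unit vector $n\in\mathbb R^2$, define $a(n)\in\mathbb R^N$ by $a_i(n)=QP_in\cdot n/(1+s)$, and set
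\begin{gather*}
(P,\kappa)_Q=\sum_iQP_i:\kappa_i,\qquad B(P)=(P,P)_Q,\\
A(P)=(1+s)\min_n|a(n)|^2,\qquad U(P)=\min_n\sum_i|QP_in|^2 .
\end{gather*}
Let $t$ be $n$ rotated by a right angle. For a single matrix we have
\begin{equation}\label{PQ}
a(n)=P_{nn}+\nu P_{tt},\qquad|P|_Q^2=(1+\nu)P_{tt}^2+(1+s)a(n)^2+2P_{nt}^2 .
\end{equation}
In particular $A\le B$. Finally, let
\begin{gather*}
\Phi(\theta,\kappa)=\max_{M\in\cM}\sum_iD(\theta,M)\kappa_i:\kappa_i,\\
F(\theta,\kappa,P)=\frac23\Big[B(\kappa)-2\theta\rho(P,\kappa)_Q+\theta\rho B(P)-\theta(1-\theta)\rho^2A(P)\Big].
\end{gather*}

\begin{lemma}\label{minimax}
The tensor $D(\theta,M)$ is concave in $M$, and $\Phi(\theta,\kappa)=\min_PF(\theta,\kappa,P)$. For $\theta>0$ the minimizer is unique and $B(P)\le4b^{-6}B(\kappa)$. For $0<\theta<1$ it also satisfies $U(\kappa)\le K\,U(P)$, where $K$ depends only on $\nu$.
\end{lemma}
\begin{proof}
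The case $\theta=0$ is trivial. For $\theta>0$, let $F_m$ be $F$ with $A(P)$ replaced by $(1+s)\int|a|^2dm$. By (\ref{PQ}), $F_m$ is strictly convex and coercive in $P$, and it is affine in $m$. Minimizing in $P$ gives $\sum_iD(\theta,M)\kappa_i:\kappa_i$, which proves concavity. Since $F=\max_mF_m$, the minimax theorem \cite{Si} gives the formula for $\Phi$ and a saddle point $(P,m)$. The bound on $B(P)$ follows from $F(\theta,\kappa,P)\le F(\theta,\kappa,0)$ and $A\le B$.

For $0<\theta<1$ the saddle point satisfies
$$P_i-\kappa_i=(1-\theta)\rho\int a_i(n)\,n\otimes n\,dm,\qquad\int|a|^2dm=\min_n|a(n)|^2 .$$
Hence, for every $n$, $\sum_i|P_i-\kappa_i|^2\le|a(n)|^2\le(1+s)^{-2}\sum_i|QP_in|^2$. The last assertion follows.
\end{proof}

\subsection{Bounds and convergence results}

\begin{theorem}\label{th1}{\bf (Optimal bound for the effective rigidity)}
Let Assumptions \ref{ass} hold. Let $h\in\cH$ be periodic with respect to any lattice, and let $\langle h\rangle=1-(1-b)\theta$. Then there is $M\in\cM$ such that
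$$D[h]\le D(\theta,M)$$
as quadratic forms. The bound is optimal: for every $\theta$ and every family $\kappa$ there are periodic profiles $h_j$ with values in $\{b,1\}$ such that $\langle h_j\rangle\to1-(1-b)\theta$ and $\sum_iD[h_j]\kappa_i:\kappa_i\to\Phi(\theta,\kappa)$.
\end{theorem}
\begin{proof}
Every nonnegative operator $X$ on symmetric matrices has the form $\sum_i\kappa_i\otimes\kappa_i$. By Proposition \ref{perbound} below, $\max_M\tr\big(X(D(\theta,M)-D[h])\big)\ge0$. The expression is linear in $X$ and concave in $M$. The minimax theorem on the set $\{X\ge0,\ \tr X=1\}$ therefore provides one $M$ for all $X$.

For optimality, apply Proposition \ref{known}(a) to a maximizing $M$. Approximate the resulting profiles in $L^1$ by step profiles, which changes $D_0$ arbitrarily little, and use Proposition \ref{step}(b).
\end{proof}

\begin{theorem}\label{th2}{\bf (Loss of rigidity on short scales)}
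Let $h=\sum_k\hat h_ke^{ik\cdot x}$ be periodic, with values in $\{b,1\}$ and thin fraction $\theta$. There is $c>0$, depending only on $\nu$ and $b$, such that for every family $\kappa$
\begin{equation}\label{loss}
\sum_iD[h]\kappa_i:\kappa_i\le\Phi(\theta,\kappa)-c\,U(\kappa)\sum_{k\ne0}\frac{|k|^2}{1+|k|^2}|\hat h_k|^2 .
\end{equation}
\end{theorem}
\begin{proof} This is the second part of Proposition \ref{perbound}.\end{proof}

\begin{remark}
If the cell is a square of side $\Lambda$, the last sum is at least $(1-b)^2\theta(1-\theta)\,4\pi^2/(4\pi^2+\Lambda^2)$. Moreover, $U(\kappa)=0$ only if all the moments $Q\kappa_i$ are uniaxial with a common axis. Apart from that case, and for $0<\theta<1$, the intermediate and the short scalings of \cite{KV1} are strictly suboptimal.
\end{remark}

\begin{theorem}\label{th3}{\bf (Convergence of the optimal compliance)}
Let Assumptions \ref{ass} hold and let $\cH_V=\{h\in\cH:\int_\o h\le V\}$. Then
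$$\lim_{\ep\to0}\ \inf_{h\in\cH_V}J_\ep(h)=\inf_{h\in\cH_V}J_0(h)=J_* .$$
If $h_\ep\in\cH_V$, $J_\ep(h_\ep)\to J_*$ and $h_\ep\rightharpoonup1-(1-b)\theta$ weakly-$*$, then $(\theta,M)$ solves (\ref{rel}) for some field $M$.
\end{theorem}
\begin{proof}
Proposition \ref{lower} gives $\liminf_\ep\inf_{\cH_V}J_\ep\ge J_*$ and the last assertion.

Since $V>b|\o|$, step profiles belonging to $\cH_V$ are dense in $\cH_V$ for the $L^1$ norm, and $J_0$ is continuous for this norm. Proposition \ref{step}(a) then gives $\limsup_\ep\inf_{\cH_V}J_\ep\le\inf_{\cH_V}J_0$.

Finally, let $(\theta,M)$ be admissible in (\ref{rel}). Replacing $\theta$ by $\theta+\delta(1-\theta)$ makes the weight strictly less than $V$ and changes $J$ by $o(1)$ as $\delta\to0$. Proposition \ref{known}(b) now shows that $\inf_{\cH_V}J_0\le J_*$.
\end{proof}

\begin{remark}
In case (P), Theorem \ref{th3} also shows that intermediate thicknesses give no advantage. When (\ref{H}) fails we prove the results only for the class (R), and the problem for arbitrary profiles is not settled here.
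\end{remark}

\section{The corrector in a slab}\label{slab}

We fix a family $P$ and abbreviate $A=A(P)$, $B=B(P)$, $U=U(P)$ and $|P|=B^{1/2}$. In this section the constants $c$ and $K$ depend only on $\nu$.

Let $a^*\in\mathbb R^N$ be the point closest to the origin in the convex hull of the curve $\{a(n):|n|=1\}$. We complete each $P_i$ to a $3\times3$ matrix by
\begin{equation}\label{Phat}
\hat P_i=P_i+\gamma_i\,e_3\otimes e_3,\qquad\gamma_i=s(a_i^*-\tr P_i).
\end{equation}
Set $d(n)=a(n)-a^*$ and $r_i(n)=P_in\cdot t/(1+s)$. Since $\nu(P_i)_{tt}=s(\tr P_i-a_i)$, we have
\begin{equation}\label{key}
\gamma_i+\nu(P_i)_{tt}=-s\,d_i(n)\quad\mbox{for every }n .
\end{equation}

\begin{lemma}\label{ellipse}
Let $\delta=\min_n|d(n)|$. Then $\min_n|a(n)|^2=|a^*|^2+\delta^2$, and for every $n$ we have $a^*\cdot d(n)\ge0$ and $|r(n)|\ge\delta$.
\end{lemma}
\begin{proof}
The inequality $a^*\cdot d\ge0$ is the characterization of the projection onto a convex set. For $n=(\cos\phi,\sin\phi)$ there are fixed vectors $a^0,a^1,a^2\in\mathbb R^N$ such that
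$$a(n)=a^0+a^1\cos2\phi+a^2\sin2\phi,\qquad r(n)=-a^1\sin2\phi+a^2\cos2\phi .$$
If $a^*$ lies on the curve, then $\delta=0$ and there is nothing more to prove. Otherwise the curve is a nondegenerate ellipse and $a^*$ lies inside it, so that $a^*\cdot d(n)=0$ for all $n$. This gives the formula for $\min|a|^2$. The ellipse encloses a disc of radius $\delta$, so its minor semi-axis is at least $\delta$. As $r(n)$ is a radius of the ellipse, $|r(n)|\ge\delta$.
\end{proof}

Let $\|\cdot\|$ be the norm of $L^2(-1,1)$, let $\Pi$ be the orthogonal projection onto the multiples of $z$, and let $g^\perp=g-\Pi g$. With $\zeta_j=(j+\frac12)\pi$, $j\ge0$, the functions $\sin\zeta_jz$ form an orthonormal basis of the odd functions. The functions $\cos\zeta_jz$ are orthonormal as well. For $\xi>0$ we define
$$W\sin\zeta_jz=\mu_j\sin\zeta_jz,\qquad\mu_j=\frac{\xi^2}{\xi^2+\zeta_j^2},\qquad\|g\|_\xi^2=(Wg,g).$$
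Since $0<\mu_j<1$, convexity gives, for odd functions $g$ and $\tilde g$,
\begin{equation}\label{jensen}
\|(1-W)g+W\tilde g\|^2\le\|g\|^2-\|g\|_\xi^2+\|\tilde g\|_\xi^2 .
\end{equation}

\begin{lemma}\label{mode}
Let $k=\xi n\ne0$, and let $g\in L^2(-1,1)$ be odd and complex valued. There are fields $v_i$, depending on $x$ only through the factor $e^{ik\cdot x}$, such that
\begin{equation}\label{modeest}
\sum_i\int_{-1}^1|ge^{ik\cdot x}\hat P_i-e(v_i)|_C^2\,dz\le B\|g\|^2-A\|\Pi g\|^2-cU\min\{\|g\|_\xi^2,\|g^\perp\|_\xi^2\}.
\end{equation}
They have the form $v_i=(-z\nabla w_i,w_i)+v_i'$, where $w_i=c_i\xi^{-2}e^{ik\cdot x}$ and
$$|c_i|\le K|P|\,\|\Pi g\|,\qquad\|v_i'\|+\|\nabla_{x,z}v_i'\|\le K|P|\,\|g\| .$$
\end{lemma}
\begin{proof}
We first fix a load case and drop its index. Take
$$v=\xi^{-1}e^{ik\cdot x}\big(-i\,p(z)\,n-2i\,q(z)\,t+u(z)\,e_3\big).$$
Omitting the exponential, its strain is
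$$e_{nn}=p,\quad e_{nt}=q,\quad e_{tt}=0,\quad e_{33}=\frac{u'}\xi,\quad e_{n3}=\frac i2\Big(u-\frac{p'}\xi\Big),\quad e_{t3}=-\frac{iq'}\xi .$$
Let $R=g\hat P-e(v)$. In the basis $(n,t,e_3)$, write $R=gP_{tt}\operatorname{diag}(-\nu,1,-\nu)+\tilde R$. Then $\tilde R_{tt}=0$, while $C\operatorname{diag}(-\nu,1,-\nu)=(1+\nu)t\otimes t$. Hence
$$|R|_C^2=(1+\nu)P_{tt}^2|g|^2+|\tilde R|_C^2 .$$
By (\ref{PQ}) and (\ref{key}),
$$\tilde R_{nn}=a\,g-p,\qquad\tilde R_{33}=-s\,d\,g-u'/\xi .$$
The term $|\tilde R|_C^2$ is the sum of an antiplane part, which involves only $q$, and a part in the $(n,e_3)$ plane, which involves only $p$ and $u$.

{\it The antiplane part.} With $q=P_{nt}Wg$, and since $\mu_j\zeta_j^2/\xi^2=1-\mu_j$, this part contributes
$$2\|P_{nt}g-q\|^2+2\xi^{-2}\|q'\|^2=2P_{nt}^2\big(\|g\|^2-\|g\|_\xi^2\big).$$

{\it The part in the $(n,e_3)$ plane.} For a constant $c_0$ to be chosen, take
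$$p=c_0z+\sum_jp_j\sin\zeta_jz,\qquad u=\frac{c_0}\xi+\sum_ju_j\cos\zeta_jz .$$
The terms with $c_0$ form the Kirchhoff-Love field of $w=c_0\xi^{-2}e^{ik\cdot x}$. Their only nonzero strain is $e_{nn}=c_0z$. The $j$-th terms give
$$(e_{nn},e_{n3},e_{33})=(E_{11}\sin\zeta_jz,\ iE_{12}\cos\zeta_jz,\ E_{22}\sin\zeta_jz),$$
with $E_{11}=p_j$, $E_{12}=\frac12(u_j-\zeta_jp_j/\xi)$ and $E_{22}=-\zeta_ju_j/\xi$. As $(p_j,u_j)$ varies, $E$ runs over all symmetric matrices with $E\ell\cdot\ell=0$, where $\ell$ is the unit vector in the direction $(\zeta_j,\xi)$.

Let $\alpha_j$ and $\beta_j$ be the sine coefficients of $ag-c_0z$ and of $-sdg$. The energy is the sum over $j$ of $|S|^2+\frac s{1-s}|\tr S|^2$, where $S=\operatorname{diag}(\alpha_j,\beta_j)-E$. The only constraint on $S$ is
$$S\ell\cdot\ell=(1-\mu_j)\alpha_j+\mu_j\beta_j .$$
The minimum is $(1+s)|S\ell\cdot\ell|^2$, and it is attained with $|E|\le K(|\alpha_j|+|\beta_j|)$. With this choice the contribution is $(1+s)\|Z\|^2$, where
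$$Z=(1-W)(ag-c_0z)-s\,d\,Wg .$$
Furthermore, $(\xi^2+\zeta_j^2)^{1/2}(|p_j|+|u_j|)/\xi\le K|E|$, and the same expression formed with the coefficients of $q$ is at most $|P_{nt}|$ times the $j$-th coefficient of $g$ in modulus. Since $\zeta_j\ge\pi/2$, this gives the bound on $v'$ once $c_0$ is chosen as below.

{\it Summation over the load cases.} For the $i$-th case we define $c_0=c_i$ by $c_iz=(a_i^*+\iota d_i)\Pi g$, with $\iota\in\{0,1\}$ independent of $i$. Then $Z_i=a_i^*X+d_iY$, where
$$X=(1-W)g^\perp,\qquad Y=(1-W)(g-\iota\Pi g)-sWg .$$
We take the value of $\iota$ which makes $\|Y\|$ smaller. Put $G=\|g\|_\xi^2$ and $T=\|g\|^2-\|Y\|^2$. By (\ref{jensen}), applied to $X$ and to both choices of $Y$,
\begin{equation}\label{XY}
\|X\|^2\le\|g\|^2-\|\Pi g\|^2-\|g^\perp\|_\xi^2,\qquad T\ge\max\big\{(1-s^2)G,\ \|\Pi g\|^2-s^2G\big\}.
\end{equation}
By (\ref{PQ}), the left-hand side of (\ref{modeest}) equals $B\|g\|^2-(1+s)\Delta$, where
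$$\Delta=|a|^2\|g\|^2-\sum_i\|Z_i\|^2+2(1+s)G|r|^2 .$$
Expand $|a|^2=|a^*+d|^2$ and $\sum_i\|Z_i\|^2$. The mixed terms add up to $2\,a^*\!\cdot d\,\big(\|g\|^2-\operatorname{Re}(X,Y)\big)$. This is nonnegative by Lemma \ref{ellipse} and (\ref{XY}). Therefore
$$\Delta\ge|a^*|^2\big(\|\Pi g\|^2+\|g^\perp\|_\xi^2\big)+T|d|^2+2(1+s)G|r|^2 .$$
Let $\sigma=(1-s^2)/2>0$. Both $T-\sigma G$ and $2(1+s)-\sigma$ are nonnegative, and $|d|,|r|\ge\delta$. Hence
$$T|d|^2+2(1+s)G|r|^2\ge\sigma G(|d|^2+|r|^2)+\big(T+(1+s)^2G\big)\delta^2 .$$
By (\ref{XY}), the coefficient of $\delta^2$ is at least $\|\Pi g\|^2+(1+2s)G\ge\|\Pi g\|^2$. Using Lemma \ref{ellipse} again, we arrive at
$$\Delta\ge\|\Pi g\|^2\min_n|a(n)|^2+|a^*|^2\|g^\perp\|_\xi^2+\sigma G(|d|^2+|r|^2).$$
Finally, $U\le\sum_i|QP_in|^2=(1+s)^2(|a|^2+|r|^2)$ and $|a|^2\le2|a^*|^2+2|d|^2$. This proves (\ref{modeest}).
\end{proof}

\begin{proposition}\label{corr}
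Let $g(x,z)=\sum_kg_k(z)e^{ik\cdot x}$ be real, odd in $z$, periodic with respect to any lattice, and square integrable on a cell. There are real periodic $H^1$ fields $v_i=(-z\nabla w_i,w_i)+v_i'$ such that
\begin{multline*}
\sum_i\Big\langle\int_{-1}^1|e(v_i)-g\hat P_i|_C^2\,dz\Big\rangle\le B\langle\|g\|^2\rangle-A\sum_{k\ne0}\|\Pi g_k\|^2\\
-cU\sum_{k\ne0}\min\{\|g_k\|_{|k|}^2,\|g_k^\perp\|_{|k|}^2\}.
\end{multline*}
The function $w_i$ has mean zero, its $k$-th Fourier coefficient is at most $K|P|\,\|\Pi g_k\|/|k|^2$ in modulus, and $\langle\|v_i'\|^2\rangle\le K|P|^2\langle\|g\|^2\rangle$.
\end{proposition}
\begin{proof}
For $k\ne0$ use Lemma \ref{mode}. For $k=0$ take the field $e_3(\gamma_i+s\tr P_i)\int_0^zg_0$. By (\ref{split}) it contributes $B\|g_0\|^2$. Add the modes, use Parseval's identity, and take the real part, which does not increase the energy.
\end{proof}

\section{The bound for periodic plates}\label{per}

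We now choose $g$ so that it vanishes in the solid. Let $\tau=A/B$, with $\tau=0$ if $P=0$, and set
$$\varphi(h)=\frac{1-h^3}{1-\tau(1-h^3)} .$$

\begin{lemma}\label{chord}
We have $\tau\le\tau_\nu<1$. Under Assumptions \ref{ass}, every admissible value of $h$ satisfies
\begin{equation}\label{ch}
\varphi(h)\ge\varphi(b)\frac{1-h}{1-b}.
\end{equation}
\end{lemma}
\begin{proof}
Write $P_i=p_iI+P_i^0$ with $\tr P^0_i=0$. Then $|P_i|_Q^2=2\frac{1+\nu}{1-\nu}p_i^2+|P_i^0|^2$. The mean of $(1+s)a_i(n)^2$ over the circle is $\frac{(1+\nu)^2}{1-\nu}p_i^2+\frac{1-\nu}4|P_i^0|^2$. As the minimum does not exceed the mean, $\tau\le\tau_\nu$.

In case (R), (\ref{ch}) is an equality. In case (P) it amounts to
$$\psi(h):=1+h+h^2-c_b(1-\tau+\tau h^3)\ge0,\qquad c_b=\frac{1+b+b^2}{1-\tau\rho}.$$
We have $\psi(b)=0$, and $\psi(1)=3-c_b\ge0$ by (\ref{H}). On $(0,\infty)$ the derivative $\psi'=1+2h-3c_b\tau h^2$ changes sign at most once, from positive to negative. Hence $\psi\ge0$ on $[b,1]$.
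\end{proof}

For an amplitude $\lambda\ge0$ we define
\begin{equation}\label{g}
g=\frac{\lambda\,z\,\mathbf 1_{\{|z|>h\}}}{1-\tau(1-h^3)} .
\end{equation}
Direct integration in $z$ gives
\begin{equation}\label{gid}
\Pi g=\lambda\varphi(h)z,\qquad B\|g\|^2-A\|\Pi g\|^2=\frac23B\lambda^2\varphi(h).
\end{equation}
Let $\bar\varphi$ be a number with $\bar\varphi\ge\theta\varphi(b)$. Choose $\lambda=\theta\rho/\bar\varphi$, or $\lambda=0$ if $\theta=0$. Then $0\le\lambda\le1-\tau\rho$ and $\lambda^2\bar\varphi\le\theta\rho(1-\tau\rho)$. Therefore
\begin{equation}\label{alg}
\frac23\Big[B(\kappa)-2\theta\rho(P,\kappa)_Q+\theta^2\rho^2A+B\lambda^2\bar\varphi\Big]\le F(\theta,\kappa,P).
\end{equation}

\begin{proposition}\label{perbound}
Under the hypotheses of Theorem \ref{th1}, we have $\sum_iD[h]\kappa_i:\kappa_i\le\Phi(\theta,\kappa)$ for every family $\kappa$. If $h$ takes only the values $b$ and $1$, then (\ref{loss}) holds.
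\end{proposition}
\begin{proof}
Let $P$ minimize $F(\theta,\kappa,\cdot)$. By (\ref{ch}), $\bar\varphi=\langle\varphi(h)\rangle\ge\theta\varphi(b)$. Define $\lambda$ as above and $g$ by (\ref{g}). Then $g_0=\langle g\rangle$ satisfies $\Pi g_0=\theta\rho z$. Since $g=0$ for $|z|<h$, every periodic $v$ satisfies
$$D[h]\kappa_i:\kappa_i\le\Big\langle\int_{-1}^1|z\kappa_i+e(v)-g\hat P_i|_C^2\,dz\Big\rangle .$$
Take for $v$ the corrector of Proposition \ref{corr} for $g-g_0$, plus a field $\psi_i(z)e_3$. By (\ref{split}), we can choose $\psi_i$ so that the mode $k=0$ contributes $\int|z\kappa_i-g_0P_i|_Q^2\,dz$. Summing over $i$, we obtain the upper bound
\begin{multline*}
\sum_i\int_{-1}^1|z\kappa_i-g_0P_i|_Q^2\,dz+B\langle\|g-g_0\|^2\rangle-A\langle\|\Pi(g-g_0)\|^2\rangle\\
=\frac23\big[B(\kappa)-2\theta\rho(P,\kappa)_Q+\theta^2\rho^2A\big]+\big\langle B\|g\|^2-A\|\Pi g\|^2\big\rangle .
\end{multline*}
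By (\ref{gid}), (\ref{alg}) and Lemma \ref{minimax}, this is at most $\Phi(\theta,\kappa)$.

Now let $h$ take only the values $b$ and $1$. We may suppose $0<\theta<1$. Then $g=\frac{1-h}{1-b}\,g_*$ with $g_*=z\mathbf 1_{\{|z|>b\}}$, so that $g_k=-\hat h_kg_*/(1-b)$ for $k\ne0$. The functions $g_*$ and $g_*^\perp$ are nonzero and depend only on $b$. Since $\mu_j\ge\zeta_j^{-2}\xi^2/(1+\xi^2)$, both $\|g_*\|_\xi^2$ and $\|g_*^\perp\|_\xi^2$ are at least $c(b)\xi^2/(1+\xi^2)$. Keeping the last term in Proposition \ref{corr} and using $U(\kappa)\le KU(P)$, we get (\ref{loss}).
\end{proof}

\section{Convergence of the compliance as $\ep\to0$}\label{conv}

In the next result the profiles need not be periodic and may oscillate on any number of scales.

\begin{proposition}\label{lower}
Let Assumptions \ref{ass} hold. Let $h_\ep\in\cH$ and $h_\ep\rightharpoonup1-(1-b)\theta$ weakly-$*$ in $L^\infty(\o)$, along a sequence $\ep\to0$. Then
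$$\liminf_{\ep\to0}J_\ep(h_\ep)\ge\min_MJ(\theta,M),$$
and the minimum over measurable fields $M:\o\to\cM$ is attained.
\end{proposition}
\begin{proof}
We may suppose that $J_\ep(h_\ep)$ converges, and we pass freely to subsequences. Fix $w_1,\dots,w_N\in C_0^\infty(\o)$ and $\delta>0$, and put $\kappa_i=-\nabla^2w_i$.

{\it Step 1: the trial field.} By Lemma \ref{minimax}, $F(\theta(x),\kappa(x),\cdot)$ has a bounded measurable minimizer. Approximating it in $L^2$, we find $P(x)$, constant on each of finitely many disjoint squares $S\subset\o$ and zero elsewhere, such that
$$\int_\o F(\theta,\kappa,P)\,dx\le\int_\o\Phi(\theta,\kappa)\,dx+\delta .$$
On each square let $\bar\varphi(x)$ be the weak limit of $\varphi(h_\ep)$. By (\ref{ch}), $\bar\varphi\ge\theta\varphi(b)$. Define $\lambda(x)$ as in Section \ref{per}, and define $g^\ep$ by (\ref{g}) with $h=h_\ep$. Outside the squares let $g^\ep=0$. The functions $g^\ep$ are uniformly bounded and vanish in the solid. We may suppose $g^\ep\rightharpoonup\bar g$ in $L^2$. On the squares, $\Pi\bar g=\theta\rho z$.

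{\it Step 2: the correctors.} On a square $S$, apply Proposition \ref{corr} to $(g^\ep-\bar g)(\ep\,\cdot,z)$, with the cell $S/\ep$. If $v_i$ is the resulting field, set $v_i^\ep(x,z)=\ep v_i(x/\ep,z)$. Then
$$v_i^\ep=(-z\nabla w_i^\ep,\ w_i^\ep/\ep)+\tilde v_i^\ep,\qquad\|\tilde v_i^\ep\|_{L^2}=O(\ep).$$
The Fourier coefficients of $w_i^\ep$ on $S$ are bounded by a constant times $|k|^{-2}$ times those of $\lambda\varphi(h_\ep)-\theta\rho$. This last function tends weakly to zero in $L^2(S)$. Hence $w_i^\ep$ is bounded in $H^2(S)$ and tends to zero in $H^1(S)$.

Let $Z_i^\ep=e^\ep(v_i^\ep)-(g^\ep-\bar g)\hat P_i$. Its in-plane block is bounded in $L^2$ and tends to zero in distributions, hence weakly in $L^2$. The mean of $\Pi(g^\ep-\bar g)$ over $S$ also tends to zero. So Proposition \ref{corr}, the weak convergence of $g^\ep$ and (\ref{gid}) give
\begin{multline}\label{Z}
\limsup_{\ep\to0}\sum_i\int_S\int_{-1}^1|Z_i^\ep|_C^2\le\lim_{\ep\to0}\int_S\big(B\|g^\ep-\bar g\|^2-A\|\Pi(g^\ep-\bar g)\|^2\big)\\
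=\int_S\Big(\frac23B\lambda^2\bar\varphi-B\|\bar g\|^2+\frac23\theta^2\rho^2A\Big).
\end{multline}

{\it Step 3: the test displacements.} Let $\eta$ be smooth, with $0\le\eta\le1$ and compact support in the union of the open squares. Let $\psi_i\in C_0^\infty(\o\times[-1,1])$. We set
$$u_i^\ep=\Big(-z\nabla(w_i+\eta w_i^\ep),\ \frac{w_i+\eta w_i^\ep}\ep+\ep\psi_i\Big)+\eta\tilde v_i^\ep .$$
These fields are admissible, and the load term in $J_\ep$ converges to $2\int_\o f_iw_i$. The terms containing derivatives of $\eta$ tend to zero in $L^2$, so
$$e^\ep(u_i^\ep)=z\kappa_i+\p_z\psi_i\,e_3\otimes e_3+\eta\,e^\ep(v_i^\ep)+o(1)\quad\mbox{in }L^2 .$$
Let
$$R_i=z\kappa_i-\bar gP_i-s\tr(z\kappa_i-\bar gP_i)\,e_3\otimes e_3 .$$
The stress $CR_i=Q(z\kappa_i-\bar gP_i)$ has only in-plane entries. The functions $\p_z\psi_i$ are dense in $L^2$, and $g^\ep-\bar g$ is uniformly bounded. We can therefore choose $\psi_i$, and $\eta$ close to $1$ in $L^2$ on the squares, such that for small $\ep$
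$$\|e^\ep(u_i^\ep)-g^\ep\hat P_i-R_i-\eta Z_i^\ep\|_{L^2(\o\times(-1,1))}\le\delta .$$
The mixed term $\iint CR_i:\eta Z_i^\ep$ tends to zero by Step 2. Recall that $g^\ep=0$ in the solid and $|R_i|_C=|z\kappa_i-\bar gP_i|_Q$. Adding (\ref{Z}) over the squares and using (\ref{alg}), we obtain
\begin{multline*}
\limsup_{\ep\to0}\Big(\sum_i\int_\o\int_{-h_\ep}^{h_\ep}|e^\ep(u_i^\ep)|_C^2\Big)^{1/2}\le\Big(\int_\o F(\theta,\kappa,P)\Big)^{1/2}+K\delta\\
\le\Big(\int_\o\Phi(\theta,\kappa)+\delta\Big)^{1/2}+K\delta ,
\end{multline*}
where $K$ depends only on $\nu$ and $N$.

{\it Step 4: conclusion.} Let $\delta\to0$. The function $\Phi$ is even and continuous in $\kappa$, with quadratic growth. By density and measurable selection,
\begin{multline*}
\lim_{\ep\to0}J_\ep(h_\ep)\ge\sup_{w\in H_0^2(\o)^N}\int_\o\Big(2\sum_if_iw_i-\Phi(\theta,\nabla^2w)\Big)\\
=\sup_w\min_M\sum_i\int_\o\big(2f_iw_i-D(\theta,M)\nabla^2w_i:\nabla^2w_i\big).
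\end{multline*}
The last functional is concave and continuous in $w$. In $M$ it is convex and strongly continuous in $L^2$, hence weakly lower semicontinuous. The set of measurable fields $M:\o\to\cM$ is convex and weakly compact in $L^2$. By the minimax theorem \cite{Si}, the right-hand side equals $\min_MJ(\theta,M)$.
\end{proof}

It remains to treat a fixed design. A {\it step profile} is a profile which is constant on each square of some grid. For such profiles the usual argument of plate theory applies (see \cite{CD} and \cite[Chapter 1]{Ci}).

\begin{proposition}\label{step}
Let $h$ be a step profile.

(a) We have $\limsup_{\ep\to0}J_\ep(h)\le J_0(h)$.

(b) If $h$ is periodic on the unit square, then $\liminf_{\Lambda\to\infty}D[h(\cdot/\Lambda)]\kappa:\kappa\ge D_0[h]\kappa:\kappa$.
\end{proposition}
\begin{proof}
(a) It suffices to consider one load. Let $u^\ep$ realize the supremum up to $\ep$, with a nonnegative value of the functional, and put $\tilde u^\ep=(u_1^\ep,u_2^\ep,\ep u_3^\ep)$. The entries $\alpha\beta$, $\alpha3$ and $33$ of $e(\tilde u^\ep)$, with $\alpha,\beta\le2$, are those of $e^\ep(u^\ep)$ multiplied by $1$, $\ep$ and $\ep^2$.

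Korn's inequality in the clamped core $\o\times(-b,b)$ shows that the energy is bounded and that $\tilde u^\ep$ is bounded in $H^1$ of the core. A weak limit has $e_{13}=e_{23}=e_{33}=0$. It is therefore of the form $(\bar u(x)-z\nabla w,w)$ with $w\in H_0^2(\o)$, and the load term converges to $2\int_\o fw$.

Let $S\subset\o$ be a square on which $h$ equals a constant $h_S$. The strain of $\tilde u^\ep$ is bounded in $L^2(S\times(-h_S,h_S))$, and $\tilde u^\ep$ is bounded in the core. By Korn's inequality it is bounded in $H^1$ of this box, and its limit there is given by the same formula. By (\ref{split}) and lower semicontinuity, the lower limit of the energy in the box is at least
$$\int_S\int_{-h_S}^{h_S}|e(\bar u)-z\nabla^2w|_Q^2\ge\frac23\int_Sh^3|\nabla^2w|_Q^2 .$$
Countably many disjoint squares of this kind cover $\o$ up to a null set, and (a) follows.

(b) Put $\ep=1/\Lambda$ and $u^\ep(x,z)=\ep v(x/\ep,z)$, where $v$ is an almost minimizer in (\ref{cell}). Repeat the argument on the unit torus, using Korn's inequality for periodic fields modulo translations. The in-plane strain converges weakly to $e(\bar u)+z(\kappa-\nabla^2w)$ with $w$ periodic, which gives (b).
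\end{proof}

\section{Appendix: A pattern which is stiffer on a short scale}

On the unit torus let $S_1=\{0<x_2<b\}$ and $S_2=\{0<x_1<b\}$. Let $h=1$ on $S=S_1\cup S_2$ and $h=b$ elsewhere, and take $\kappa=\operatorname{diag}(1,-1)$.

\begin{proposition}
As $b\to0$,
$$\liminf_{\Lambda\to0}D[h(\cdot/\Lambda)]\kappa:\kappa\ \ge\ \Big(\frac1{1-\nu^2}-O(b)\Big)D_0[h]\kappa:\kappa .$$
\end{proposition}
\begin{proof}
In the definition of $D_0$ take the periodic function $w=w_1(x_1)+w_2(x_2)$ with
$$w_1''=-(1-\nu)(\mathbf 1_{S_2}-b),\qquad w_2''=(1-\nu)(\mathbf 1_{S_1}-b).$$
Up to $O(b)$, the curvature is $\operatorname{diag}(1,-\nu)$ on $S_1\setminus S_2$ and $\operatorname{diag}(\nu,-1)$ on $S_2\setminus S_1$. By (\ref{PQ}),
$$D_0[h]\kappa:\kappa\le\frac43b(1+\nu)+O(b^2).$$

For the 3D problem, take $\chi\in C_0^\infty(-1,1)$ and a symmetric matrix field $\Psi\in C_0^\infty(S)$. Define a stress $\Sigma$, with all functions of $x$ evaluated at $x/\Lambda$, by
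\begin{gather*}
(\Sigma_{\alpha\beta})=(1+s)z\operatorname{diag}(\mathbf 1_{S_1},-\mathbf 1_{S_2})+\Lambda^2\chi''\Psi,\\
(\Sigma_{\alpha3})=-\Lambda\chi'\div\Psi,\qquad\Sigma_{33}=\chi\div\div\Psi .
\end{gather*}
It is supported in the solid and orthogonal to the strain of every periodic field. Therefore
$$D[h(\cdot/\Lambda)]\kappa:\kappa\ge\Big\langle\int_{-1}^1\big(2\Sigma:z\kappa-C^{-1}\Sigma:\Sigma\big)dz\Big\rangle .$$
A function on $S$ with zero Hessian is constant, because $S$ is connected and winds around the torus in both directions. Hence the functions $\div\div\Psi$ are dense among the functions of mean zero in $L^2(S)$.

Let $\Lambda\to0$, and then let $\chi\to z$ and $\div\div\Psi\to s(\mathbf 1_{S_1}-\mathbf 1_{S_2})$ in $L^2$. On $S_1\setminus S_2$ the limit stress is $z\operatorname{diag}(1+s,0,s)$, with strain $z\operatorname{diag}(1,-s,0)$, and the integrand equals $(1+s)z^2$. It has the same value on $S_2\setminus S_1$. The lower limit is thus at least $\frac43b(1+s)-O(b^2)$, and $(1+s)/(1+\nu)=1/(1-\nu^2)$.
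\end{proof}

For $\nu\ne0$ and small $b$, narrow ribs in this pattern are therefore stiffer than the Kirchhoff theory predicts. By Theorems \ref{th1} and \ref{th2}, wide ribs in another pattern are stiffer still.

\end{document}
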